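\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gen}{\mathsf{g}}

\begin{document}

\begin{center}
{\Large\bf Liouville integrability of the moduli spaces of flat\\[4pt]
connections for the compact classical groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
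We construct Liouville integrable systems on the moduli spaces of flat connections over compact
oriented surfaces, for $SU(n)$ and the other compact classical groups, with arbitrary conjugacy
classes prescribed at the boundary. The integrals are explicit real polynomials in the holonomies.
They consist of Goldman's functions along the curves of a pants decomposition, which in higher rank
are too few, together with the coefficients of $\det(x+y(A+B)+zAB)$ on each pair of pants.
We prove that all level sets are isotropic, whence the system is completely integrable on every
symplectic stratum, the singular ones included. The torus with $N$ holes yields Liouville integrable
compact counterparts of the generalized spin Sutherland systems of Feh\'er and Pusztai.
\end{abstract}

\section{Introduction}

Many integrable many-body systems are Hamiltonian reductions of free motion on a Lie group
\cite{KKS}. A large family of this kind was described by Feh\'er and Pusztai \cite{FP}, who extended
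the spin Sutherland systems of Blom and Langmann \cite{BL} and Polychronakos \cite{Pol} to all
compact simple Lie groups and their diagram automorphisms. They found polynomial conserved quantities
in involution, and expected these to ensure Liouville integrability. Their momentum map constraint
consists of $N$ equations, each saying that three Lie algebra elements add up to zero. If one
requires instead that three group elements multiply to the identity, the phase space becomes the
moduli space of flat connections on a torus with $N$ holes. For $N=1$ this is where the
Ruijsenaars--Schneider systems live \cite{FR,FK}. Their question thus leads to an older and more
general one. Does the moduli space of flat connections on a surface, with a compact structure group
and the Atiyah--Bott symplectic form \cite{AB}, carry a natural Liouville integrable system?

For $SU(2)$ the answer is classical. Cut a closed surface of genus $\gen\geq 2$ into $2\gen-2$ pairs
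of pants. Goldman \cite{Go} proved that the class functions of the holonomies along the $3\gen-3$
cutting curves are in involution. For $SU(2)$ they form an integrable system, from which Jeffrey and
Weitsman \cite{JW} recovered the Verlinde formula. For $SU(n)$ one obtains $(3\gen-3)(n-1)$
functions, while $(\gen-1)(n^2-1)$ are needed. Hence $\binom{n-1}{2}$ functions are missing on each
pair of pants. If $n=3$, any further independent function will do. If $n\geq4$, one has to find several
that commute.

The Goldman flows are known to be superintegrable \cite{AR,Fe}, and superintegrability on singular
strata has recently been studied for spin Sutherland systems \cite{CJRX,MZ}. General existence
theorems supply commuting integrals that are merely smooth, being built from cut-off functions
\cite{BJ}, or merely continuous, being built from toric degenerations \cite{HK}. On Hitchin
components there is an integrable system that relies on positivity \cite{SWZ}, which is not available
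for compact groups. The work closest to ours is that of Alekseev \cite{Al} (see also \cite{Au}), who
obtained commuting functions on moduli spaces from the transfer matrix of an XXZ chain formed from the
holonomies. For unitary holonomies these functions are complex valued, and their commutativity says
nothing about their brackets with their complex conjugates. We are not aware of any earlier real
polynomial, or even real analytic, integrable system on the $SU(n)$ moduli space of a closed surface
with $\gen\geq2$ and $n\geq 4$.

In this paper we construct such systems for all $n$, all surfaces and all boundary conditions, and
for the orthogonal and symplectic groups as well. To a pair of pants with holonomies $A$ and $B$
around two of its holes we attach the ternary form
\begin{equation}\label{F}
F_{A,B}(x,y,z)=\det\bigl(x+y(A+B)+zAB\bigr).
\end{equation}
In suitable variables this is the spectral curve of Alekseev's chain with two sites, so the
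commutativity of its coefficients is not new. Two further properties are. First, the form has the
symmetry $x\leftrightarrow z$ of Lemma \ref{sym}, which is hidden in the Lax description. It makes
the family real on unitary matrices and lets it descend to the other classical groups. Second, every
level set of the family is isotropic, however singular the curve $F_{A,B}=0$ may be. Together they
give our main result, Theorem \ref{main}: \emph{Goldman's functions and the coefficients of
(\ref{F}) form a Liouville integrable system on every symplectic stratum of the moduli space.}
The exceptional groups are not covered by our construction.

The paper is arranged as follows. Section 2 deals with the reality and the commutativity of the
coefficients of (\ref{F}). Section 3 proves the isotropy of the level sets on a pair of pants, which
is the heart of the matter. In Section 4 we glue the pants together, spell out the case of $SU(n)$,
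and return to the spin Sutherland systems. Section 5 lists what remains open. An algebraic lemma used
in Section 3 is proved in the appendix.

\section{A determinant attached to a pair of pants}

Let $K$ be a compact Lie group with a homomorphism $K\to U(n)$ whose kernel is finite. In traces and
determinants we identify the elements of $K$ with their images, and we equip the Lie algebra $\fk$
with the scalar product $-\tr(XY)$. We call $K$ \emph{classical} if its image is an open subgroup of
one of the groups
\begin{equation}\label{list}
U(n),\quad SU(n),\quad O(n),\quad USp(n),\quad U(m)\rtimes\bZ_2,\quad SU(m)\rtimes\bZ_2 .
\end{equation}
In the last two cases $n=2m$, and the group is the subgroup of $O(2m)$ generated by $U(m)$ or $SU(m)$
and the complex conjugation of $\bC^m=\bR^{2m}$. Its elements are \emph{linear} or \emph{antilinear},
according as they commute or anticommute with the real matrix $I$ of multiplication by $\mathrm{i}$.
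The definition includes $SO(n)$, $\mathrm{Spin}(n)$ and $\mathrm{Pin}(n)$. By a polynomial on a compact
group we mean a matrix coefficient of a finite-dimensional representation.

A flat connection on a pair of pants is determined by a pair $(A,B)\in K^2$, up to simultaneous
conjugation. The holonomies around the three holes are $A$, $B$ and $(AB)^{-1}$. For a complex valued
function $f$ on $K^2$ define $\nabla_Af,\nabla'_Af\in\fk\otimes\bC$ by
\begin{equation}
\tr(X\nabla_Af)=\frac{d}{ds}\Big|_{s=0}f(e^{sX}A,B),\qquad
\tr(X\nabla'_Af)=\frac{d}{ds}\Big|_{s=0}f(Ae^{sX},B),
\end{equation}
and similarly for $B$. Up to a constant factor, the Goldman bracket of two invariant functions is
\begin{equation}\label{PB}
\{f_1,f_2\}=\tr\bigl(\nabla_Af_1\nabla'_Af_2-\nabla'_Af_1\nabla_Af_2\bigr)
+\tr\bigl(\nabla_Bf_1\nabla'_Bf_2-\nabla'_Bf_1\nabla_Bf_2\bigr).
\end{equation}
This is the bracket of the fusion product of two copies of $K$ \cite{AKM}. The fusion term drops out,
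because the conjugation vector fields of the two factors have opposite effects on an invariant
function. The class functions of $A$, $B$ and $AB$ are Casimir functions of (\ref{PB}).

We write $g^{-T}$ for the inverse transpose of a matrix $g$.

\begin{lemma}\label{sym}
For all $A,B\in GL_n(\bC)$ we have $F_{A,B}=F_{B,A}$ and
\begin{equation}\label{swap}
F_{A^{-T},B^{-T}}(x,y,z)=\det(AB)^{-1}F_{A,B}(z,y,x).
\end{equation}
\end{lemma}

\begin{proof}
The matrices whose determinants define $F_{A,B}$ and $F_{B,A}$ are
\[
(x+yA)+(y+zA)B\qquad\text{and}\qquad (x+yA)+B(y+zA).
\]
If $y+zA$ is invertible, they are conjugate by it. This gives the first claim. By transposition, the
left-hand side of (\ref{swap}) is the determinant of $x+y(A^{-1}+B^{-1})+zB^{-1}A^{-1}$. Multiplying
this matrix by $B$ on the left and by $A$ on the right, we get $z+y(A+B)+xBA$. Its determinant is
$F_{B,A}(z,y,x)=F_{A,B}(z,y,x)$.
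\end{proof}

To continue, introduce the Lax matrix
\begin{equation}\label{Lax}
L(t)=(1+tA)(1+tB),\qquad \det(w-L(t))=F_{A,B}(w-1,-t,-t^2).
\end{equation}
The points $(w-1:-t:-t^2)$ are Zariski dense in the projective plane. Therefore the functions
$\det(w-L(t))$ span the same space as the coefficients of $F_{A,B}$. The next lemma is a special case
of Alekseev's result \cite{Al}, and we include a direct proof.

\begin{lemma}\label{comm}
For $K=U(n)$, the coefficients of $F_{A,B}$ are in involution.
\end{lemma}

\begin{proof}
Put $P=1+tA$, $Q=1+tB$ and $f=\det(w-PQ)$, and let $R$ be the adjugate of $w-PQ$. Then
$df=\tr(Y\,dP+\tilde Y\,dQ)$ with $Y=-QR$ and $\tilde Y=-RP$. Since $R$ commutes with $PQ$, we can set
\begin{equation}\label{MM}
M:=PY=\tilde YQ,\qquad \tilde M:=YP=Q\tilde Y .
\end{equation}
Moreover, $\nabla_Af=tAY$ and $\nabla'_Af=tYA$. Take two such functions, with parameters $(t_1,w_1)$
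and $(t_2,w_2)$, where $t_1\neq t_2$. The first trace in (\ref{PB}) equals
$t_1t_2\tr(A^2[Y_1,Y_2])$. Inserting $P_a=1+t_aA$ in (\ref{MM}) we find
\begin{align*}
\tr(M_1\tilde M_2-\tilde M_1M_2)&=(t_1+t_2)\tr(A[Y_1,Y_2])+t_1t_2\tr(A^2[Y_1,Y_2]),\\
\tr(M_1M_2-\tilde M_1\tilde M_2)&=(t_1-t_2)\tr(A[Y_1,Y_2]).
\end{align*}
Thus the first trace in (\ref{PB}) is
\begin{equation}\label{Aterm}
\tr(M_1\tilde M_2-\tilde M_1M_2)-\frac{t_1+t_2}{t_1-t_2}\tr(M_1M_2-\tilde M_1\tilde M_2).
\end{equation}
By (\ref{MM}), the second trace is given by the same expression with $M_a$ and $\tilde M_a$
interchanged. This reverses the sign of (\ref{Aterm}), so the bracket vanishes. The case $t_1=t_2$
follows by continuity.
\end{proof}

From now on we fix a sign $c=\pm1$ and use the form $F_{A,cB}$. Either choice works, and the
freedom will be convenient in Subsection 4.3.

\begin{proposition}\label{real}
Let $K$ be classical. In the last two cases of (\ref{list}), consider only those components of $K^2$
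on which $AB$ is linear. Then the real and imaginary parts of the coefficients of $F_{A,cB}$ are in
involution with respect to the bracket (\ref{PB}) of $K$.
\end{proposition}

\begin{proof}
Let $\cB$ be the algebra of regular functions on $GL_n(\bC)^2$ generated by the coefficients of
$F_{A,cB}$ and by $\det(AB)^{-1}$. The substitution $B\mapsto cB$ preserves (\ref{PB}). So by Lemma
\ref{comm} the algebra $\cB$ is commutative when the gradients are taken in $\mathfrak{gl}_n(\bC)$.
By Lemma \ref{sym} it is stable under $(A,B)\mapsto(A^{-T},B^{-T})$. On $U(n)^2$ this map is complex
conjugation, and the generators of $\cB$ have real coefficients. Hence the restriction of $\cB$ to
$U(n)^2$ contains the real and imaginary parts of its elements. This settles the case of $U(n)$. For
the other groups we must check that the brackets still vanish when the gradients are taken in
$\fk\otimes\bC$.

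Consider involutions of the form $(A,B)\mapsto(\varepsilon\vartheta(A),\varepsilon\vartheta(B))$,
where $\varepsilon=\pm1$ and $\vartheta$ is an automorphism preserving the trace form. For $O(n)$ take
$\vartheta(g)=g^{-T}$, and for $USp(n)$ take $\vartheta(g)=Jg^{-T}J^{-1}$ with $J$ the symplectic
matrix, both with $\varepsilon=1$. For $U(m)\rtimes\bZ_2$ take the first of these together with a
second, commuting involution. The latter has $\vartheta(g)=IgI^{-1}$, with $\varepsilon=1$ if $A$ and
$B$ are linear and $\varepsilon=-1$ if they are antilinear. It only replaces $y$ by $\varepsilon y$ in
$F_{A,cB}$.

In each case the involutions preserve $\cB$ and fix the pairs under consideration, and
$\fk\otimes\bC$ is the fixed subalgebra of the $\vartheta$'s. Averaging an element of $\cB$ over the
involutions does not change its values on these pairs. At a fixed pair, the gradients of the averaged
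function are $\vartheta$-invariant, that is, they lie in $\fk\otimes\bC$. The bracket of $K$ therefore
agrees with the bracket of two elements of $\cB$, which is zero.

Finally, passing from the unitary to the special unitary groups in (\ref{list}) removes a
one-dimensional orthogonal summand from $\fk$, on which $\mathrm{Ad}_A$ and $\mathrm{Ad}_B$ act by
signs. Since $\nabla_Af=\mathrm{Ad}_A\nabla'_Af$, and likewise for $B$, this summand contributes
nothing to (\ref{PB}).
\end{proof}

\section{Isotropy of the level sets}

We shall evaluate the symplectic form of the pair of pants on the matrices $1+tA$ and $1+tB$, and show
that on a level set the result has no poles in $t$. It is then independent of $t$, and it
interpolates between zero at $t=0$ and the form we are interested in at $t=\infty$. The argument is in
the spirit of Krichever's residue formula \cite{Kr} and of Ginzburg's proof that the global nilpotent
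cone is Lagrangian \cite{Gi}. The poles are excluded by the relation between the symplectic form and
the group $K_2$, an idea that we take from Fock and Goncharov \cite{FG}.

Let $R$ be a commutative $\bC$-algebra with two $\bC$-linear derivations $\partial_1,\partial_2$. We
call an element or a matrix \emph{constant} if both derivations annihilate it. For $g,h\in GL_n(R)$ put
\begin{equation}\label{coc}
\langle g|h\rangle=\tr\bigl(g^{-1}(\partial_1g)(\partial_2h)h^{-1}
-g^{-1}(\partial_2g)(\partial_1h)h^{-1}\bigr).
\end{equation}
The Leibniz rule gives
$\langle g|h\rangle+\langle gh|k\rangle=\langle h|k\rangle+\langle g|hk\rangle$. Thus the product
\begin{equation}
(g,a)(h,a')=(gh,\,a+a'+\langle g|h\rangle)
\end{equation}
turns $GL_n(R)\times R$ into a central extension $\widetilde{GL}_n(R)$ of $GL_n(R)$. In it
$(g,0)^{-1}=(g^{-1},0)$. We shall repeatedly use the following evident rule.

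\smallskip
\noindent$(*)$ \emph{The cocycle $\langle g|h\rangle$ vanishes if one of the two matrices is constant.
It also vanishes if both are upper triangular and one of them has a constant diagonal.}
\smallskip

Now let $R$ be a field. By a \emph{framed matrix} we mean an element $g\in GL_n(R)$ whose eigenvalues
are constants of $R$, together with a complete flag preserved by $g$. In a basis adapted to the flag,
$g=hbh^{-1}$ with $b$ upper triangular. We define the lift
\begin{equation}\label{lift}
\hat g=(h,0)(b,0)(h,0)^{-1}=:(g,\varpi_g).
\end{equation}
It does not depend on the adapted basis. Indeed, if $b'$ is any invertible upper triangular matrix,
then $(*)$ shows that $(b',0)$ conjugates $(b,0)$ into $(b'bb'^{-1},0)$.

If $g$ is diagonalizable, the basis can be chosen so that $b=D$ is a constant diagonal matrix, and
\begin{equation}\label{GHJW}
\varpi_g=\tr\bigl(D^{-1}\theta_2D\theta_1-D^{-1}\theta_1D\theta_2\bigr),\qquad
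\theta_a=h^{-1}\partial_ah .
\end{equation}
In this case the lift does not depend on the flag either. For if $kD'=Dk$ with constant $D$ and $D'$,
then $(k,0)(D',0)=(D,0)(k,0)$ by $(*)$.

For framed matrices $g_1$, $g_2$ and $g_1g_2$, whose three flags need not be related, we define
$\omega(g_1,g_2)\in R$ by $\hat g_1\hat g_2=(1,\omega(g_1,g_2))\,\widehat{g_1g_2}$. Explicitly,
\begin{equation}\label{omega}
\omega(g_1,g_2)=\langle g_1|g_2\rangle+\varpi_{g_1}+\varpi_{g_2}-\varpi_{g_1g_2}.
\end{equation}
This is unchanged if $g_1$ and $g_2$ are multiplied by constant scalars.

Suppose that $A$, $B$ and $AB$ vary in three fixed semisimple conjugacy classes, and regard
$\partial_1,\partial_2$ as tangent vectors. Then (\ref{GHJW}) is the standard two-form on a conjugacy
class, and $\omega(A,B)$ is the restriction of a regular two-form on the product of the three classes.
Up to a constant factor, it is the known formula for the symplectic form of the pair of pants
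\cite{GHJW,AMM}. For a classical group $K$ that form is the pull-back of $\omega$, since the scalar
product on $\fk$ is the trace form.

The following property of $\omega$ is proved in the appendix.

\begin{lemma}\label{K2}
Let $R$ be a field, and let $g_1$, $g_2$ and $g_1g_2$ be framed matrices. Then $\omega(g_1,g_2)$ is an
integer linear combination of elements of the form
\begin{equation}\label{dlog}
\frac{\partial_1u}{u}\,\frac{\partial_2v}{v}-\frac{\partial_2u}{u}\,\frac{\partial_1v}{v},
\qquad u,v\in R\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proposition}\label{iso}
Let $Z\subset GL_n(\bC)^2$ be an irreducible subvariety on which $A$, $B$ and $AB$ stay in fixed
semisimple conjugacy classes and the form $F_{A,B}$ is constant. Then $\omega$ vanishes on the smooth
part of $Z$.
\end{proposition}

\begin{proof}
Let $\bF$ be an algebraic closure of the function field $\bC(Z)$. Take any two $\bC$-linear
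derivations of $\bC(Z)$ and extend them to $\bF$. The generic point of $Z$ is a pair of matrices $A,B$
over $\bF$, and we have to show that $\omega(A,B)=0$.

By (\ref{Lax}) and our assumption, $\det(w-L(t))$ belongs to $\bC[t,w]$. Choose a connected smooth
projective complex curve $X$, with a non-constant rational function $t$, such that this polynomial in
$w$ splits over $\bC(X)$. Let $X_\bF$ be the same curve viewed over $\bF$, and let $\bE$ be its
function field. Extend the derivations to $\bE$ by letting them annihilate $\bC(X)$. The matrices
\[
P=1+tA,\qquad Q=1+tB,\qquad L=PQ
\]
lie in $GL_n(\bE)$ and have their eigenvalues in $\bC(X)$. Choose an invariant complete flag over $\bE$
for each of them, and set
\begin{equation}
\Omega=\omega(P,Q)\in\bE .
\end{equation}

We claim that $\Omega$ belongs to the local ring $\cO_p$ of every point $p\in X(\bF)$. Note first two
facts about $\cO_p$. It is preserved by the derivations, being a localization of
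$\bF\otimes_\bC\bC[U]$ for an affine open set $U\subset X$. And since it is a discrete valuation ring,
every flag in $\bE^n$ has an adapted basis $h\in GL_n(\cO_p)$.

Suppose that $p\notin X(\bC)$. Then all non-zero elements of $\bC(X)$ are units of $\cO_p$. This
applies to $t$ and to the determinants of $P$, $Q$ and $L$, so these three matrices lie in
$GL_n(\cO_p)$. Using adapted bases in $GL_n(\cO_p)$, we see that the lifts (\ref{lift}) lie in
$\widetilde{GL}_n(\cO_p)$. Hence $\Omega\in\cO_p$.

Suppose next that $p\in X(\bC)$. Then $\cO_p$ has a uniformizer $\tau\in\bC(X)$, which is constant.
Every non-zero $u\in\bE$ is a power of $\tau$ times a unit, and therefore $\partial_au/u\in\cO_p$. Now
Lemma \ref{K2} gives $\Omega\in\cO_p$.

Thus $\Omega$ is a regular function on the connected projective curve $X_\bF$, and so it takes the
same value at all points. We compute this value at two points of $X(\bC)$. At such a point $p$ the
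derivations preserve the maximal ideal $\tau\cO_p$. Evaluation at $p$ therefore commutes with them,
and induces a homomorphism $\widetilde{GL}_n(\cO_p)\to\widetilde{GL}_n(\bF)$. If $g$ is a framed
matrix in $GL_n(\cO_p)$ with eigenvalues in $\bC(X)$, an adapted basis in $GL_n(\cO_p)$ shows that
this homomorphism takes $\hat g$ to the lift of $g(p)$, formed with the limiting flag.

At a zero of $t$ the matrices $P$, $Q$ and $L$ all evaluate to the identity, whose lift is $(1,0)$.
Hence $\Omega=0$. At a pole of $t$ we use that $\Omega=\omega(P/t,Q/t)$. The matrices $P/t$, $Q/t$ and
$L/t^2$ evaluate to $A$, $B$ and $AB$. These are diagonalizable, so their lifts do not depend on the
limiting flags. Hence $\Omega=\omega(A,B)$, and the proof is complete.
\end{proof}

\noindent{\bf Remark.} Proposition \ref{iso} also applies to real analytic families. Let $Y$ be a
connected real analytic manifold with an analytic map $(A,B)\colon Y\to U(n)^2$, along which the three
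conjugacy classes and $F_{A,cB}$ are constant. The analytic functions on $Y$ form an integral domain.
So the Zariski closure $Z$ of the image of $(A,cB)$ is irreducible, and a dense open subset of $Y$
maps into its smooth part. Semisimple classes are closed, so $Z$ meets the assumptions of the
proposition. Since $\omega(A,cB)=\omega(A,B)$, the pull-back of $\omega$ to $Y$ vanishes.

\section{Integrable systems on the moduli spaces}

\subsection{General description for any classical group}

Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic, possibly with
boundary. Assign a conjugacy class of $K$ to each boundary circle, and let
$\mathrm{Hom}_\cC(\pi_1\Sigma,K)$ consist of the homomorphisms whose boundary holonomies lie in these
classes. We consider
\begin{equation}
\cM=\mathrm{Hom}_\cC(\pi_1\Sigma,K)/K',
\end{equation}
where $K'$ is $K$ or, if $K$ is disconnected, any open subgroup of it. We use the following standard
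facts; see \cite{Go,GHJW,AMM,AKM,LS}, and \cite{Me} for disconnected groups.

\begin{itemize}
\item[(a)] The space $\cM$ is compact and semialgebraic. The connected components of its orbit type
subsets, called \emph{strata}, are finitely many semialgebraic, real analytic symplectic manifolds.
The frontier of a stratum consists of strata of smaller dimension. The points of a stratum can be
represented locally by an analytic family of homomorphisms.
\item[(b)] The tangent vectors of a stratum are represented by closed one-forms with values in the flat
adjoint bundle that vanish near $\partial\Sigma$. The symplectic form is
$-\int_\Sigma\tr(\alpha_1\wedge\alpha_2)$. On a pair of pants this pairing is a constant multiple of
(\ref{omega}).
\item[(c)] The invariant polynomials in the holonomies form a Poisson algebra under the Goldman
bracket, which restricts to the bracket of every stratum. Pull-back from an embedded subsurface
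preserves the bracket, and functions pulled back from disjoint subsurfaces commute.
\end{itemize}

Fix a pants decomposition of $\Sigma$. On each pair of pants choose two of the three holes, with
holonomies $A$ and $B$ such that $(AB)^{-1}$ is the holonomy around the third. In the last two cases
of (\ref{list}) we treat separately each class in $H^1(\Sigma,\bZ_2)$ that records which holonomies are
antilinear. Every pair of pants has at least one hole with linear holonomy, and we take such a hole as
the third one. Define
\begin{equation}\label{mu}
\mu\colon\cM\to\bR^l
\end{equation}
as the map whose components are the real and imaginary parts of the following functions:
\begin{itemize}
\item finitely many generators of the algebra of polynomial class functions of $K$, evaluated on the
holonomies along the cutting curves;
\item the coefficients of $F_{A,cB}$, for each pair of pants.
\end{itemize}

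\begin{theorem}\label{main}
Let $K$ be a compact classical group. For arbitrary boundary conjugacy classes, and for every stratum
$S\subset\cM$, of dimension $2d$, the following statements hold.
\begin{itemize}
\item[\rm(i)] The components of $\mu$ are in involution on $S$.
\item[\rm(ii)] Every analytic submanifold of $S$ on which $\mu$ is constant is isotropic.
\item[\rm(iii)] The map $\mu|_S$ has rank $d$ on a dense open subset. Moreover, a dense open subset of
$S$ is filled by level sets of $\mu|_S$ that are finite unions of Lagrangian tori.
\end{itemize}
\end{theorem}

\begin{proof}
(i) After shrinking them slightly, the pairs of pants are disjoint embedded subsurfaces. By (c),
functions coming from different pants commute. On a single pair of pants the class functions of the
boundary holonomies are Casimir functions, and the remaining functions commute by Proposition
\ref{real}.

(ii) Let $Y\subset S$ be such a submanifold. The statement is local, so we may assume that $Y$ is
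connected and is represented by an analytic family of homomorphisms. Class functions separate
conjugacy classes. Hence the holonomy along each cutting curve stays in a fixed class along $Y$.
Consequently, a tangent vector of $Y$ restricts to zero in the first cohomology of each cutting curve,
with coefficients in the adjoint bundle. After subtracting an exact form, we can represent it by a
closed one-form that vanishes near all cutting curves as well as near $\partial\Sigma$.

For two such one-forms the integral in (b) is a sum of integrals over the pants. Each term is a
constant multiple of the value of $\omega$ on the corresponding two variations of $(A,B)$. It vanishes
by the Remark after Proposition \ref{iso}.

(iii) Let $r$ be the maximal rank of $\mu|_S$. It is attained on a dense open set, since $S$ is
connected and $\mu$ is analytic. By (i), the Hamiltonian vector fields of the components span an
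isotropic subspace, so $r\leq d$. On the set of maximal rank the level sets are analytic submanifolds
of dimension $2d-r$. By (ii) we have $2d-r\leq d$. Thus $r=d$.

This applies to all strata. It follows that the image of the frontier of $S$ under $\mu$ is a
semialgebraic set of dimension less than $d$. The same is true of the image of the subset of $S$ where
the rank is less than $d$. Let $\Delta$ be the closure of the union of these two images. Then
$\dim\Delta<d$, and therefore $S\setminus\mu^{-1}(\Delta)$ is open and dense in $S$. A level set
contained in it is closed in the closure of $S$, hence compact. It is a Lagrangian submanifold whose
tangent spaces are spanned by commuting Hamiltonian vector fields. Each of its finitely many components
is thus a compact homogeneous space of a vector group, that is, a torus.
\end{proof}

Any collection of disjoint, pairwise non-isotopic, essential simple closed curves is part of a pants
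decomposition. Theorem \ref{main} therefore shows that the Goldman flows of all such collections are
Liouville integrable by polynomial integrals, on every stratum.

\subsection{The examples associated with $SU(n)$}

Take $K=SU(n)$ and $c=1$, and write $F_{A,B}=\sum F_{ijk}\,x^iy^jz^k$ with $i+j+k=n$. Lemma \ref{sym}
says that
\begin{equation}\label{conj}
\overline{F_{ijk}}=F_{kji}.
\end{equation}
The restrictions of $F_{A,B}$ to a line and to a conic involve only Casimir functions:
\begin{equation}
F_{A,B}(x,0,z)=\det(x+zAB),\qquad F_{A,B}(1,t,t^2)=\det(1+tA)\det(1+tB).
\end{equation}
The first identity determines the coefficients with $j=0$. In the second, the coefficient of $t^s$ is
the sum of the $F_{ijk}$ with $j+2k=s$. For $0<s<2n$ this sum contains exactly one term with $j\geq1$
and $ik=0$. Modulo Casimir functions, all coefficients are therefore linear combinations of those with
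$i,j,k\geq1$. By (\ref{conj}) these amount to the $\binom{n-1}{2}$ real functions
\begin{equation}\label{gens}
\operatorname{Re}F_{ijk}\quad(i\geq k\geq1,\ j\geq1),\qquad
\operatorname{Im}F_{ijk}\quad(i>k\geq1,\ j\geq1).
\end{equation}
For $n=3$ the Cayley--Hamilton identity gives
\begin{equation}
F_{111}=2\operatorname{Re}\bigl(\tr A\,\tr B^{-1}-\tr(AB^{-1})\bigr).
\end{equation}
For $n=4$ the three functions are $\operatorname{Re}F_{211}$, $\operatorname{Im}F_{211}$ and $F_{121}$.

The polynomial class functions of $SU(n)$ are generated by $n-1$ real functions. For a closed surface
of genus $\gen$, the total number of generators is
\begin{equation}
(3\gen-3)(n-1)+(2\gen-2)\binom{n-1}{2}=(\gen-1)(n^2-1),
\end{equation}
which is exactly half the dimension of the moduli space. Theorem \ref{main} implies the following.

\begin{corollary}
On the moduli space of irreducible flat $SU(n)$ connections over a closed surface of genus
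$\gen\geq2$, the real functions (\ref{gens}) of the $2\gen-2$ pairs of pants and the $n-1$ Goldman
functions of each cutting curve are in involution. They are independent on a dense open subset.
\end{corollary}

Theorem \ref{main} also covers a surface with one boundary circle whose holonomy generates the centre
of $SU(n)$. In that case $\cM$ is the smooth compact moduli space of stable bundles of rank $n$ with a
fixed determinant of degree prime to $n$ \cite{AB}.

\subsection{Compact counterparts of the generalized spin Sutherland systems}

Let $G$ be a simply connected compact simple Lie group of type $A$, $B$, $C$ or $D$, and let $\gamma$ be
a diagram automorphism of order one or two. Then $G$ is the identity component of a classical group $K$
in which $\gamma$ becomes inner. If $\gamma$ is non-trivial, one takes $SU(m)\rtimes\bZ_2$ or
$\mathrm{Pin}(2m)$. Fix conjugacy classes $\cC_1,\dots,\cC_N$ of $G$, and consider the solutions of
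\begin{equation}\label{chain}
V_{k+1}C_k=g_k^{-1}V_kg_k\qquad(k=1,\dots,N),\qquad V_{N+1}=\gamma^{-1}(V_1),
\end{equation}
with $g_k,V_k\in G$ and $C_k\in\cC_k$. The group $G^N$ acts on them by
\begin{equation}
g_k\mapsto\eta_{k-1}g_k\eta_k^{-1},\qquad V_k\mapsto\eta_{k-1}V_k\eta_{k-1}^{-1},\qquad
C_k\mapsto\eta_kC_k\eta_k^{-1},\qquad \eta_0=\gamma(\eta_N).
\end{equation}
On the $g_k$ this is the twisted conjugation of \cite{FP}. The quotient is a union of components of
$\cM$ for the torus with $N$ holes, with $K'=G$. The $V_k$ are the holonomies along $N$ parallel
cutting curves, and the $k$-th pair of pants has $A=V_{k+1}$ and $B=C_k$. For positive constants
$\lambda_k$, take the Hamiltonian
\begin{equation}\label{Ham}
H=\sum_{k=1}^N\lambda_k^{-1}\operatorname{Re}\tr(1-V_k).
\end{equation}

\begin{corollary}
For all $N$ and all conjugacy classes $\cC_k$, the Hamiltonian (\ref{Ham}) is Liouville integrable on
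every stratum of the quotient of (\ref{chain}), with polynomial integrals.
\end{corollary}

To compare with \cite{FP}, put $V_k=\exp(\epsilon\lambda_kJ_k)$ and $C_k=\exp(\epsilon\lambda_k\xi_k)$,
with $\lambda_{N+1}=\lambda_1$. To first order in $\epsilon$, equation (\ref{chain}) reads
\begin{equation}
\xi_k+\frac{\lambda_{k+1}}{\lambda_k}J_{k+1}-g_k^{-1}J_kg_k=0,
\end{equation}
which is the momentum map constraint of that paper. Also, $\epsilon^{-2}H$ tends to the free
Hamiltonian $-\frac12\sum_k\lambda_k\tr J_k^2$. Choosing $c=-1$, $y=-1/(2u)$, $z=y+1$ and
$x=z+\epsilon w$, we obtain
\begin{equation}
\lim_{\epsilon\to0}\epsilon^{-n}F_{V_{k+1},-C_k}(x,y,z)
=\det\Bigl(w+\lambda_k\Bigl(-g_k^{-1}J_kg_k+\frac{\xi_k}{u}\Bigr)\Bigr).
\end{equation}
The matrix multiplying $\lambda_k$ on the right is the $k$-th component of the function $\phi_u$ in
\cite[Eq.~(3.28)]{FP}. Thus our integrals deform the conserved quantities introduced there.

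\section{Conclusion}

We have completed Goldman's commuting functions to a real polynomial integrable system, for the compact
classical groups and arbitrary surfaces and boundary conditions. Completeness was obtained from the
isotropy of all level sets, without counting parameters or assuming that a spectral curve is smooth.
For this reason it holds on the singular strata and for degenerate conjugacy classes.

Several questions are left open. Lemmas \ref{sym} and \ref{comm} use the addition of matrices, and we
have no substitute for them in the case of the exceptional groups or of triality. The integrals are in
general not invariant when $A$ or $B$ is multiplied by a central element, so we make no claim about
adjoint groups such as $PU(n)$. We have not determined the number of tori in a level set. Nor have we
studied the Bohr--Sommerfeld fibres, whose number gives the Verlinde formula for $SU(2)$ \cite{JW}.
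Finally, it would be interesting to know whether the functions (\ref{gens}) have commuting self-adjoint
quantizations with simple joint spectrum on the spaces of conformal blocks. That would resolve the
fusion multiplicities of $SU(n)$.

\appendix
\section{Appendix on Steinberg symbols}

We prove Lemma \ref{K2}. Recall from \cite{Mi} that the Steinberg group $St(R)$ of a field $R$ has
generators $x_{ij}(u)$, with distinct positive integers $i,j$ and $u\in R$, subject to the relations
\begin{gather*}
x_{ij}(u)x_{ij}(v)=x_{ij}(u+v),\qquad
[x_{ij}(u),x_{jk}(v)]=x_{ik}(uv)\quad(i\neq k),\\
[x_{ij}(u),x_{kl}(v)]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
Sending $x_{ij}(u)$ to the elementary matrix $1+uE_{ij}$ maps $St(R)$ onto $SL_\infty(R)$, with central
kernel $K_2(R)$. By \cite[Corollary 9.13]{Mi}, the group $K_2(R)$ is generated by the symbols
$\{u,v\}$, where $u,v\neq0$. Such a symbol is the commutator of lifts of the diagonal matrices
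\begin{equation}
D=\mathrm{diag}(u,u^{-1},1,1,\dots),\qquad D'=\mathrm{diag}(v,1,v^{-1},1,\dots).
\end{equation}

The cocycle (\ref{coc}) is additive over diagonal blocks, so it defines an extension
$\widetilde{GL}_\infty(R)$. The elementary matrices that occur in any one of the above relations become
upper unitriangular after a permutation of the indices. By $(*)$, the cocycle vanishes on the group that
they generate. Hence
\begin{equation}
\psi(x_{ij}(u))=(1+uE_{ij},0)
\end{equation}
defines a homomorphism $\psi\colon St(R)\to\widetilde{GL}_\infty(R)$. We have
\begin{equation}\label{symb}
\psi(\{u,v\})=\bigl(1,\langle D|D'\rangle-\langle D'|D\rangle\bigr),
\end{equation}
and the second entry is twice the expression (\ref{dlog}).

Replace each of the three framed matrices $g$ by $g\oplus(\det g)^{-1}$, extending its flag in the
obvious way. The determinants are constant, so $\omega(g_1,g_2)$ does not change. We may thus assume
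that $\det g=1$. In $g=hbh^{-1}$ we can also arrange that $\det h=1$, by rescaling one basis vector.

The matrix $b$ is a product of upper triangular elementary matrices and a constant diagonal matrix of
determinant one. The latter is a product of constant elementary matrices, since the constants form a
field. By $(*)$, the element $(b,0)$ lies in the image of $\psi$. The image also contains a lift of
$h$, and all lifts of $h$ act in the same way by conjugation. Therefore $\hat g$ lies in the image of
$\psi$, and so does
\begin{equation}
(1,\omega(g_1,g_2))=\hat g_1\,\hat g_2\,\widehat{g_1g_2}^{\,-1}.
\end{equation}
A preimage of this element projects to the identity matrix, so it belongs to $K_2(R)$. It is thus a
product of symbols and their inverses, and Lemma \ref{K2} follows from (\ref{symb}).

\end{document}
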